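\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\EE{\mathbb{E}_{n,\alpha}}
\def\PP{\mathbb{P}_{n,\alpha}}
\def\oP{o_{\mathbb{P}}}
\newcommand{\short}{\langle\Lambda\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rep}{rep}

\title[Measures of maximal entropy for random $\mathbb{Z}^d$ SFTs]{Measures of maximal entropy and periodic points for random $\mathbb{Z}^d$ shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
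A random $\Z^d$ shift of finite type (SFT) on an alphabet $\A$ is obtained by allowing each pattern on a cube of side $n$ independently with probability $\alpha$. We consider every dimension $d$ and the whole supercritical range $\alpha|\A|>1$. We prove that, with probability tending to one, the SFT has a unique measure of maximal entropy, and that this measure is exponentially mixing and isomorphic to a Bernoulli shift. Moreover, the entropy $h$ is computable in polynomial time, the number of points of period $k\Z^d$ is asymptotic to $e^{hk^d}$, and these points equidistribute. The same holds for fixed $n$ and large alphabets. For $d\geq2$ we also prove a central limit theorem for the entropy, and we use it to settle the borderline case of a factor theorem of McGoff and Pavlov. The main tool is a cluster expansion that converges in all volumes for a single typical set of forbidden patterns.
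\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the ergodic theory of typical multidimensional shifts of finite type. Given a finite alphabet $\A$ and a finite list $\F$ of finite patterns, the $\Z^d$ \textbf{shift of finite type} (SFT) $X(\F)$ consists of the elements of $\A^{\Z^d}$ in which no member of $\F$ occurs. The group $\Z^d$ acts on it by translations. Its basic numerical invariant is the topological entropy $h(X)$, and an invariant probability measure with entropy $h(X)$ is called a \textbf{measure of maximal entropy}. (Definitions are collected in Section~\ref{Sect:Prelim}.)

A mixing $\Z$ SFT is governed by the Perron--Frobenius theorem. It has exactly one measure of maximal entropy \cite{Parry}, which is exponentially mixing and isomorphic to a Bernoulli shift \cite{FO}. Its entropy is easy to compute, and it has about $e^{hk}$ points of period $k$ \cite{LM}. For $d>1$ there is no comparable theory, and SFTs may fail to have any of these properties.

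McGoff \cite{McGoff} and McGoff and Pavlov \cite{MP1,MP2} introduced random SFTs in order to find out whether such failures are the rule or the exception. In their model, each pattern on a cube of side $n$ is allowed with probability $\alpha$, independently of all the others. They proposed the heuristic that a typical $\Z^d$ SFT resembles a $\Z$ SFT. Here we prove this heuristic for all of the properties in the previous paragraph, in every dimension and whenever $\alpha|\A|>1$. We first recall what is known.

\subsection{Existing results on measures of maximal entropy}

For $d>1$, a nonempty $\Z^d$ SFT need not contain a finite orbit \cite{Berger}. The next two theorems describe further obstacles.

\begin{theorem}[\cite{BS1}]
For each $d>1$, some strongly irreducible $\Z^d$ SFT has more than one measure of maximal entropy.
\end{theorem}

\begin{theorem}[\cite{HM}]
For each $d>1$, the entropies of nonempty $\Z^d$ SFTs are exactly the nonnegative right recursively enumerable numbers. In particular, some of them are not computable.
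\end{theorem}

The general criteria for uniqueness require the constraints to be weak in some sense. The one closest to our work is due to Pavlov.

\begin{theorem}[\cite{Pavlov}]\label{Thm:Pavlov}
For each $d$ there is $\beta_d>0$ such that every nearest neighbor $\Z^d$ SFT $X\subset\A^{\Z^d}$ with $h(X)>\log|\A|-\beta_d$ has a unique measure of maximal entropy. This measure is isomorphic to a Bernoulli shift, and $h(X)$ can be computed to within $\epsilon$ in time $\exp(O(\epsilon^{-d}))$.
\end{theorem}

Random SFTs lie far outside this setting. Their entropy may be an arbitrarily small fraction of $\log|\A|$, and recoding them to nearest neighbor form enlarges the alphabet enormously. Their constraints are also strong: every site takes part in $n^d$ of them, each of which excludes a fixed proportion of all patterns.

\subsection{Earlier work on random $\Z^d$ SFTs}

Fix $\A$ and $\alpha$, and let $n$ tend to infinity. By \cite{MP1}, the random SFT is empty with positive limiting probability if $\alpha|\A|<1$, and its entropy tends to zero in probability if $\alpha|\A|\leq1$. For small $\alpha$ it is typically finite \cite{Broderick}. If $\alpha|\A|>1$, then the entropy and the periodic entropy both tend to $\log(\alpha|\A|)$ in probability \cite{MP1}. This does not say that the two are equal for any given $n$.

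In \cite{MP2} it is shown that, with limiting probability one, the random SFT factors onto a given SFT $Y$ that has a fixed point, the finite extension property, and entropy less than $\log(\alpha|\A|)$. That paper also proves an embedding theorem. Its method, like that of \cite{MP1}, produces a subsystem of nearly full entropy, and so it does not identify the measures of maximal entropy.

The only earlier uniqueness theorem for this model of which we are aware is in \cite{McGoff}. It applies when $d=1$ and $\alpha$ is close to $1$, and it gives a unique irreducible component of positive entropy.

\subsection{Measures, periodic points and entropy of random $\Z^d$ SFTs}

Let $N=|\A|^{n^d}$ be the number of patterns on a cube of side $n$. For a lattice $\Lambda\subset\Z^d$, let $\vol(\Lambda)$ be its index, $\short$ the least $\ell_\infty$ norm of its nonzero elements, and $\Fix_\Lambda(X)$ the set of points of $X$ that it fixes. We write $\mu|_E$ for the marginal of a measure $\mu$ on a set of sites $E$, and $\|\cdot\|$ for the total variation norm. Our main result is the following.

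\begin{theorem}\label{Thm:Main}
Let $d\geq1$ and $\theta\in(0,1)$. There are positive constants $\rho$, $L$ and $N_0$, depending only on $d$ and $\theta$, such that if
\[
N=|\A|^{n^d}\geq N_0\qquad\text{and}\qquad|\A|^{-\theta}\leq\alpha\leq1,
\]
then with probability at least $1-N^{-\rho}$ the random $\Z^d$ SFT $X=X(\F)$ has all of the following properties.
\begin{enumerate}
\item $X$ has a unique measure of maximal entropy $\mu$.
\item The measure $\mu$ is isomorphic to a Bernoulli shift. If $E\subset\Z^d$ is finite, $E'\subset\Z^d$ is arbitrary, and $t=\dist(E,E')\geq Ln$, then
\[
\bigl\|\mu|_{E\cup E'}-\mu|_E\times\mu|_{E'}\bigr\|\leq|E|\,N^{-\rho t/n}.
\]
\item Every lattice $\Lambda$ with $\short\geq Ln$ satisfies
\[
\bigl|\log|\Fix_\Lambda(X)|-h(X)\vol(\Lambda)\bigr|\leq\vol(\Lambda)\,N^{-\rho\short/n}.
\]
The uniform measures on $\Fix_\Lambda(X)$ converge weakly to $\mu$ as $\short\to\infty$.
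\item We have $|h(X)-\log(\alpha|\A|)|\leq N^{-\rho}$, and $h(X)$ is computable. More precisely, a fixed algorithm, given $\A$, $n$, $\F$, $\lceil\alpha N^2\rceil$ and $\epsilon=2^{-j}$, returns $h(X)$ to within $\epsilon$ in time $(N/\epsilon)^L$.
\end{enumerate}
\end{theorem}

Every fixed pair $\A,\alpha$ with $\alpha|\A|>1$ is covered for large $n$, with an exceptional probability that is exponentially small in $n^d$. The threshold cannot be lowered, since below it $X$ may be empty. One may also fix $n$ and $\alpha>0$ and let the alphabet grow. Taking $\alpha=1/2$ gives a counting statement: if $|\A|\geq3$ and $N$ is large, then all but a proportion $N^{-\rho}$ of the $2^N$ lists of forbidden $n$-cubes define an SFT satisfying (1)--(4).

All four statements concern one SFT at all scales. For instance, (3) gives $|\Fix_{k\Z^d}(X)|\sim e^{h(X)k^d}$ as $k\to\infty$ with $X$ held fixed.

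Our second result identifies the fluctuations of the entropy.

\begin{theorem}\label{Thm:CLT}
Fix $d\geq2$, $\A$ and $\alpha\in(|\A|^{-1},1)$. As $n\to\infty$, the random variable
\[
|\A|^{n^d/2}\bigl(h(X)-\log(\alpha|\A|)\bigr)
\]
converges in distribution to a normal law with mean $0$ and variance $(1-\alpha)/\alpha$.
\end{theorem}

As an application, we extend the factor theorem of \cite{MP2} to all targets at once and up to the actual entropy of $X$.

\begin{theorem}\label{Thm:Factors}
Every SFT $X$ that satisfies the estimate in Theorem~\ref{Thm:Main}(3) factors onto every $\Z^d$ SFT $Y$ that has a fixed point, the finite extension property, and $h(Y)<h(X)$.
\end{theorem}

Factor maps do not increase entropy, so the three theorems together give the following.

\begin{corollary}
Fix $d\geq2$, $\A$, $\alpha\in(|\A|^{-1},1)$, and a $\Z^d$ SFT $Y$ with a fixed point and the finite extension property. The probability that $X$ factors onto $Y$ tends to $1$, $1/2$ or $0$ according to whether $\log(\alpha|\A|)$ is greater than, equal to, or less than $h(Y)$.
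\end{corollary}

Fixed points prevent one random SFT from typically factoring onto an independent one \cite{MP2}. This obstruction disappears in the measurable category. If $\alpha_X|\A_X|>\alpha_Y|\A_Y|>1$, then Theorem~\ref{Thm:Main} and Sinai's factor theorem for $\Z^d$ \cite{OW} show that $(Y,\mu_Y)$ is a factor of $(X,\mu_X)$ with limiting probability one.

\medskip

The idea of the proof is to group the constraints into cells of diameter about $n$ and to write the normalized indicator function of each cell as $1+g$. The function $g$ is not small, and typically takes values exponentially large in $n^d$. However, averages of products of such functions are very small, because of cancellation. A second moment argument shows this for boundedly many cells. The same randomness is reused at every site, so that argument cannot be continued to arbitrarily many cells. We therefore prove a conditional form of the estimate, which passes deterministically to all scales (Section~\ref{Sect:Moment}). The result is a convergent cluster expansion (Section~\ref{Sect:Cluster}), which we apply to measures in Section~\ref{Sect:Measures}, to periodic points and entropy in Section~\ref{Sect:Entropy}, and to factors in Section~\ref{Sect:Factors}.

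Several ingredients are borrowed. The counting of patterns by their repeats comes from \cite{MP1,MP2}. Lemma~\ref{Lem:Polymer} is a version of the criterion of Koteck\'y and Preiss \cite{KP}, proved by Dobrushin's induction \cite{Dobrushin}. Control of a high temperature expansion by second moments is familiar from spin glasses \cite{ALR}. Cutting a graph along balls of slow growth is a standard device \cite{Awerbuch}, as is computing entropy by a truncated recursion \cite{GK}.

\section{Preliminaries}\label{Sect:Prelim}

\subsection{Subsets of $\Z^d$}

Distances are taken in the $\ell_\infty$ norm, and $F_k=\{0,\dots,k-1\}^d$. We order $\Z^d$ lexicographically; this order is translation invariant. A \textbf{lattice} is a subgroup of finite index. We use the elementary inequality $|P+Q|\geq|P|+|Q|-1$ for finite nonempty $P,Q\subset\Z^d$.

\subsection{$\Z^d$ symbolic dynamics}

A \textbf{pattern} with shape $E\subset\Z^d$ is an element of $\A^E$, and patterns that differ by a translation are identified. The shift action is $(\sigma_vx)(u)=x(u+v)$. For an SFT $X$, let $\mathcal{L}_E(X)=\{x|_E:x\in X\}$. The \textbf{topological entropy} $h(X)$ is the limit of $|E|^{-1}\log|\mathcal{L}_E(X)|$ along boxes $E$ all of whose sides tend to infinity. The entropy of an invariant probability measure $\nu$ is $\inf_kk^{-d}H(\nu|_{F_k})$, where $H$ is Shannon entropy. On a nonempty SFT, the maximum of these entropies is attained and equals $h(X)$. We write $\nu(\varphi)$ for $\int\varphi\,d\nu$.

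\begin{definition}
An invariant measure $\mu$ is \textbf{quite weak Bernoulli} if for each $\epsilon\in(0,1)$ we have $\|\mu|_{E_k\cup E_k'}-\mu|_{E_k}\times\mu|_{E_k'}\|\to0$, where $E_k=\{v:\|v\|_\infty\leq(1-\epsilon)k\}$ and $E_k'=\{v:\|v\|_\infty>k\}$.
\end{definition}

A quite weak Bernoulli measure is isomorphic to a Bernoulli shift \cite{BS2}.

\begin{definition}[\cite{BMP}]
An SFT $Y$ has the \textbf{$g$-extension property} with respect to a finite defining list of forbidden patterns if the following holds: a pattern with shape $E$ occurs in $Y$ whenever it extends to $E+[-g,g]^d$ without creating a pattern on the list. If this is true for some $g$ and some list, then $Y$ has the \textbf{finite extension property}.
\end{definition}

\subsection{Allowed patterns and random $\Z^d$ SFTs}

Let $q=|\A|$, so that $N=q^{n^d}$. Under $\PP$, each element of $\A^{F_n}$ belongs to $\F$ independently with probability $1-\alpha$. Expectation over $\F$ is written $\EE$. A pattern is \textbf{allowed} if no element of $\F$ occurs in it.

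We work on a group $\Gamma=\Z^d/\Lambda$, where $\Lambda$ is a lattice or $\Lambda=\{0\}$. In the latter case we put $\short=\infty$. Elements of $\A^\Gamma$ are identified with $\Lambda$-periodic configurations. Let $\lambda$ be the uniform product measure on $\A^\Gamma$, and let $\lambda(\,\cdot\mid x_D)$ denote conditional expectation given the letters in $D\subset\Gamma$. For $v\in\Gamma$ and finite $W\subset\Gamma$, define
\[
f_v(x)=\alpha^{-1}\mathbf{1}\bigl\{x|_{v+F_n}\notin\F\bigr\},\qquad f_W=\prod_{v\in W}f_v.
\]
Thus $\EE f_v(x)=1$ for every $x$. When $\Lambda$ is a lattice,
\begin{equation}\label{Eqn:Fix}
|\Fix_\Lambda(X)|=(\alpha q)^{\vol(\Lambda)}\lambda(f_\Gamma).
\end{equation}
The entropy of a nonempty SFT can also be computed by counting allowed patterns on cubes (\cite{Friedland}; see also \cite{HM}). Hence, if $X\neq\varnothing$ and $W_k\subset\Z^d$ contains $F_k$ and lies within bounded distance of it, then
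\begin{equation}\label{Eqn:Entropy}
\lim_kk^{-d}\log\lambda(f_{W_k})=h(X)-\log(\alpha q).
\end{equation}

\subsection{Tilings}\label{Sect:Tilings}

We mostly group sites into cubes of side $n$. To treat all lattices $\Lambda$, we need slightly more general cells.

\begin{definition}
A \textbf{net} is a maximal set $M\subset\Z^d$ whose points are at mutual distance at least $n$. Assign each $v\in\Z^d$ to the least $s\in M$ with $\|v-s\|_\infty<n$. The sites assigned to $s$ form the \textbf{cell} with \textbf{center} $s$. The partition into cells is a \textbf{tiling} of $\Z^d$. If $M$ is $\Lambda$-invariant, the image of this partition is a tiling of $\Gamma$.
\end{definition}

The net $n\Z^d$ gives the \textbf{standard tiling}, whose cells are the cubes $s+F_n$. If $\short\geq n$, then adding cosets of $\Lambda$ greedily produces a $\Lambda$-invariant net.

The \textbf{support} of a cell $c$ is $\widehat c=c+F_n$; the function $f_c$ depends only on the letters there. The support $\widehat S$ of a set $S$ of cells is the union of their supports. Two distinct cells are \textbf{adjacent} if their supports meet. In this graph, and in any other, $B(c,r)$ is the closed ball of radius $r$, and $S^+$ consists of $S$ and all of its neighbors.

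A cell of $\Z^d$ with center $s$ lies in $s+(-n,n)^d$, and its support lies in $s+(-n,2n)^d$. So the centers of adjacent cells are less than $3n$ apart. Also, a translate of $F_n$ contains at most one center. With $\Delta=6^d$, these observations give the following facts.
\begin{enumerate}
\item[(T1)] We have $|\widehat S|\leq(3n)^d|S|$, $|S^+|\leq\Delta|S|$ and $|B(c,r)|\leq(6r+1)^d$. Each site lies in the supports of at most $\Delta$ cells.
\item[(T2)] Balls in a tiling of $\Gamma$ are images of balls in $\Z^d$. If $\short\geq(6r+3)n$, then the support of a ball of radius $r$ in $\Z^d$ maps injectively to $\Gamma$.
\item[(T3)] For fixed $r$, the number of sets of cells that lie in a ball of radius $r$ in some tiling of $\Z^d$ is $(2n)^{O(1)}$, up to translation.
\end{enumerate}
For (T3), note that such a ball is determined by the boundedly many net points within distance $(3r+2)n$ of its central net point.

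For a cell $c$ and a finite set $S$ of cells of one tiling, put
\[
g_c=f_c-1,\qquad g_S=\prod_{c\in S}g_c,\qquad f_S=\prod_{c\in S}f_c=\sum_{T\subset S}g_T.
\]

\section{A second moment estimate at all scales}\label{Sect:Moment}

Fix $d$ and $\theta$, and assume $q\geq2$ and $q^{-\theta}\leq\alpha\leq1$. Unless otherwise stated, implied constants depend only on $d$ and $\theta$, and $o(1)$ refers to $N\to\infty$. Since $\log(2n)/(n\log q)\to0$ as $N\to\infty$, we have
\begin{equation}\label{Eqn:Small}
\exp\bigl(O(n^{d-1}\log2n)\bigr)=N^{o(1)}.
\end{equation}

We now choose constants. Let
\[
\kappa=\frac{1-\theta}{18\Delta},\qquad\eta=N^{-\kappa}.
\]
Take $K_0\geq1$ with $3^d2^{2-2K_0}\leq\kappa\log2$, and set $K=\Delta K_0$ and $\delta=\kappa/(3^dK)$. Then
\begin{equation}\label{Eqn:Constants}
(1+q^{2-2K_0})^{(3n)^d}\leq\eta^{-1},\qquad q^{K\delta(3n)^d}=\eta^{-1}.
\end{equation}
Finally, take an integer $r_0\geq2$ such that
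\begin{equation}\label{Eqn:Growth}
(1+\delta)^{r/2}>(6r+1)^d\quad\text{for all }r\geq r_0.
\end{equation}
Apart from $\eta$, these constants depend only on $d$ and $\theta$.

\begin{definition}
The set $\F$ is \textbf{good} (for $\alpha$) if
\begin{equation}\label{Eqn:Good}
\bigl|\lambda(g_S\mid x_D)\bigr|\leq\eta^{2|S|}\,q^{K|D\cap\widehat S|}
\end{equation}
for every $\Gamma$ with $\short\geq(6r_0+3)n$, every tiling of $\Gamma$, every finite set $S$ of its cells, every $D\subset\Gamma$, and every value of $x_D$.
\end{definition}

The aim of this section is the following theorem.

\begin{theorem}\label{Thm:Good}
If $N$ is large enough, then $\PP(\F\text{ is good})\geq1-\eta$.
\end{theorem}

We begin by counting repeats. Fix a finite set $W\subset\Z^d$. A site $v\in W$ is a \textbf{repeat} of $x$ if $x|_{v+F_n}=x|_{u+F_n}$ for some $u\in W$ with $u<v$. Let $P(x)$ be the set of repeats and $\rep(x)=|P(x)|$. For $U\subset W$, the number of distinct patterns $x|_{v+F_n}$ with $v\in U$ is at least $|U|-\rep(x)$. Therefore
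\begin{equation}\label{Eqn:Moment}
0\leq\EE f_U(x)\leq\alpha^{-\rep(x)}.
\end{equation}
If $\rep(x)\geq1$, define the \textbf{excess} $e(x)=|P(x)+F_n|-n^d$. The sumset inequality gives $\rep(x)\leq e(x)+1$.

\begin{lemma}\label{Lem:Repeats}
For each $j\geq0$,
\[
\lambda\{x:\rep(x)\geq1,\ e(x)=j\}\leq|W|^{4j/n+4}\,q^{-n^d-j}.
\]
\end{lemma}

\begin{proof}
Take $x$ in this set and write $P=P(x)$. Decompose $F_n=I+I'$, where $I$ is the edge of $F_n$ along the first axis and $I'$ is the face with first coordinate $0$. The set $P+I$ meets at least $n$ hyperplanes orthogonal to the first axis. Applying the sumset inequality in each of them gives
\[
n^d+j=|(P+I)+I'|\geq|P+I|+n(n^{d-1}-1).
\]
Hence $|P+I|\leq j+n$.

Choose a minimal $P'\subset P$ with $P'+I=P+I$. By minimality, no site lies in three of the intervals $v+I$ with $v\in P'$. So $|P'|\leq m$, where $m=\lfloor2j/n+2\rfloor$. Also $P'+F_n=P+F_n$.

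For each $v\in P'$, record a pair $(u,v)$ witnessing that $v$ is a repeat, and duplicate pairs to obtain a list of length $m$. There are at most $|W|^{2m}$ lists. A given list requires each of the $n^d+j$ sites of $P'+F_n$ to carry the same letter as a specified smaller site. Revealing the letters of $W+F_n$ in increasing order shows that this has probability at most $q^{-n^d-j}$.
\end{proof}

\begin{lemma}\label{Lem:Second}
Let $S$ be a nonempty set of at most $(6r_0+1)^d$ cells of a tiling of $\Z^d$. Then
\[
I(S):=\iint\bigl|\EE[g_S(x)g_S(y)]\bigr|\,d\lambda(x)\,d\lambda(y)\leq N^{o(1)}\eta^{9|S|}.
\]
\end{lemma}

\begin{proof}
Let $S'$ be a translate of $S$ whose support is disjoint from $\widehat S$. Then $I(S)=\int|\EE[g_S(x)g_{S'}(x)]|\,d\lambda(x)$. We count repeats in the union $W$ of the cells of $S$ and $S'$, which has $O(n^d)$ sites. Expanding the product and using \eqref{Eqn:Moment}, we get
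\[
\bigl|\EE[g_S(x)g_{S'}(x)]\bigr|\leq4^{|S|}q^{\theta\rep(x)}.
\]
The excess is always $O(n^d)$. So Lemma~\ref{Lem:Repeats} and \eqref{Eqn:Small} give
\begin{equation}\label{Eqn:Tail}
\lambda(\rep=k)\leq N^{o(1)}q^{-k}\qquad(k\geq1).
\end{equation}

Let $\mathcal{E}$ be the set of $x$ such that every $c\in S$ contains a site $v_c$ for which $x|_{v_c+F_n}=x|_{u_c+F_n}$ for some $u_c\in W\setminus\{v_c\}$. Suppose $x\notin\mathcal{E}$. Then for some $c\in S$, each pattern seen at a site of $c$ is seen at no other site of $W$. As a function of $\F$, the factor $g_c(x)$ then has mean zero and is independent of all the other factors. So the integrand vanishes off $\mathcal{E}$.

There are at most $|W|^{2|S|}=N^{o(1)}$ choices of the sites $u_c,v_c$. For each choice, form a graph on $\Z^d$ by joining $v_c+a$ to $u_c+a$ for all $c\in S$ and $a\in F_n$. This graph has no loops, and by (T1) it has at least $|S|n^d/\Delta$ nonisolated vertices. A spanning forest therefore has at least $|S|n^d/(2\Delta)$ edges. The events that the letters agree along these edges are independent, each with probability $1/q$. Hence
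\begin{equation}\label{Eqn:Every}
\lambda(\mathcal{E})\leq N^{o(1)}N^{-|S|/(2\Delta)}.
\end{equation}

Using $\min(a,b)\leq a^\theta b^{1-\theta}$, followed by \eqref{Eqn:Tail} and \eqref{Eqn:Every}, we conclude that
\[
I(S)\leq4^{|S|}\sum_{k=1}^{|W|}q^{\theta k}\lambda(\rep=k)^\theta\lambda(\mathcal{E})^{1-\theta}\leq N^{o(1)}N^{-(1-\theta)|S|/(2\Delta)}.
\]
The last factor is $\eta^{9|S|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Good}]
We first treat a nonempty set $S$ contained in a ball of radius $r_0$ in a tiling of $\Z^d$. Define
\[
Q(S)=\sum_{D\subset\widehat S}q^{-2K_0|D|}\sum_{\xi\in\A^D}\lambda(g_S\mid x_D=\xi)^2.
\]
The expectation of the inner sum is
\[
q^{2|D|}\iint\mathbf{1}\{x|_D=y|_D\}\,\EE[g_S(x)g_S(y)]\,d\lambda(x)\,d\lambda(y)\leq q^{2|D|}I(S).
\]
By \eqref{Eqn:Constants} and Lemma~\ref{Lem:Second},
\[
\EE Q(S)\leq(1+q^{2-2K_0})^{|\widehat S|}I(S)\leq N^{o(1)}\eta^{8|S|}.
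\]
Thus $Q(S)>\eta^{6|S|}$ with probability at most $N^{o(1)}\eta^2$. Translating $S$ does not change $Q(S)$, so by (T3) only $N^{o(1)}$ sets need to be considered. For large $N$ it follows that, with probability at least $1-\eta$, all such $S$ and all $D$ satisfy
\begin{equation}\label{Eqn:Local}
|\lambda(g_S\mid x_D)|\leq\eta^{3|S|}q^{K_0|D\cap\widehat S|}.
\end{equation}
Assume that this holds. By (T2), it also holds for subsets of balls of radius $r_0$ in any tiling of $\Gamma$ with $\short\geq(6r_0+3)n$. The rest of the proof is deterministic.

Let $S$ be any finite nonempty set of cells in such a tiling, and pick $c\in S$. By (T1) and \eqref{Eqn:Growth}, there is $j<r_0$ with
\[
|S\cap B(c,j+1)|\leq(1+\delta)|S\cap B(c,j)|.
\]
Set $S_1=S\cap B(c,j)$, and repeat with $S\setminus S_1$. We obtain a partition $S=S_1\sqcup\dots\sqcup S_m$ in which each $S_i$ satisfies \eqref{Eqn:Local} and has at most $\delta|S_i|$ neighbors in the later pieces.

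Let $J$ be the set of sites that lie in the supports of two different pieces. Each such site is in the support of one of the neighbors just counted, so $|J|\leq\delta(3n)^d|S|$. Given the letters in $D\cup J$, the functions $g_{S_i}$ are independent under $\lambda$. Each site lies in at most $\Delta$ of the sets $\widehat{S_i}$, and therefore
\begin{align*}
|\lambda(g_S\mid x_{D\cup J})|&\leq\prod_i\eta^{3|S_i|}q^{K_0|(D\cup J)\cap\widehat{S_i}|}\\
&\leq\eta^{3|S|}q^{K|J|}q^{K|D\cap\widehat S|}\leq\eta^{2|S|}q^{K|D\cap\widehat S|}.
\end{align*}
The last step uses \eqref{Eqn:Constants}. Averaging over the letters in $J\setminus D$ gives \eqref{Eqn:Good}.
\end{proof}

\section{Cluster expansion}\label{Sect:Cluster}

In this section we show that adding one cell of constraints multiplies $\lambda(f_V)$ by a factor that is close to $1$ and depends very little on distant cells. We start with a general lemma. Connected sets are understood to be nonempty.

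\begin{lemma}\label{Lem:Polymer}
Let $w$ be a complex function on the subsets of a finite graph. Suppose that $w(\varnothing)=1$, that $w(S)$ is the product of the values of $w$ on the connected components of $S$, and that $|w(S)|\leq\prod_{i\in S}4^{-1-\deg i}$. Let $Z(V)=\sum_{S\subset V}w(S)$. Then $Z(V)\neq0$ for all $V$, and $|Z(V)/Z(V\setminus i)-1|\leq1/2$ for $i\in V$.
\end{lemma}

\begin{proof}
In site percolation with parameter $1/2$, the open cluster of $i$ equals a given connected set $\gamma\ni i$ with probability $2^{-|\gamma^+|}$. These events are disjoint and require $i$ to be open, so
\begin{equation}\label{Eqn:Perc}
\sum_{\gamma\ni i\text{ connected}}2^{-|\gamma^+|}\leq\frac12.
\end{equation}
Sorting the subsets of $V$ by the component that contains $i$ gives
\begin{equation}\label{Eqn:Component}
Z(V)=Z(V\setminus i)+\sum_{\substack{i\in\gamma\subset V\\ \gamma\text{ connected}}}w(\gamma)Z(V\setminus\gamma^+).
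\end{equation}
By induction on $|V|$, we have $Z(V\setminus i)\neq0$ and $|Z(V\setminus\gamma^+)|\leq2^{|\gamma^+|}|Z(V\setminus i)|$. Since $|w(\gamma)|\leq4^{-|\gamma^+|}$, the sum in \eqref{Eqn:Component} has modulus at most $|Z(V\setminus i)|/2$.
\end{proof}

From now until the end of the proof of Theorem~\ref{Thm:Main}, we assume that $N$ is large and $\F$ is good. Consider a tiling of $\Gamma$, where $\short\geq(6r_0+3)n$. For finite sets of cells, put
\[
w(S)=\lambda(g_S),\qquad Z(V)=\lambda(f_V)=\sum_{S\subset V}w(S).
\]
Different components of $S$ have disjoint supports, so $w$ is multiplicative over components. Taking $D=\varnothing$ in \eqref{Eqn:Good} gives $|w(S)|\leq\eta^{2|S|}$. Lemma~\ref{Lem:Polymer} therefore shows that $Z(V)>0$ and
\begin{equation}\label{Eqn:Ratio}
R(V,c):=\frac{Z(V)}{Z(V\setminus c)}\in\Bigl[\frac12,\frac32\Bigr]\qquad(c\in V).
\end{equation}
In particular $X\neq\varnothing$, by compactness. We also note from \eqref{Eqn:Perc} and (T1) that at most $2^{\Delta k}$ connected sets of $k$ cells contain a given cell.

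Fix a total order on the cells. Given a connected set $\gamma$ with $c\in\gamma\subset V$, list $(V\cap\gamma^+)\setminus\{c\}$ in order as $c_1,\dots,c_m$, and let $V_j=V\setminus\{c,c_1,\dots,c_{j-1}\}$. Here $m<\Delta|\gamma|$. Equation \eqref{Eqn:Component} becomes
\begin{equation}\label{Eqn:Recursion}
R(V,c)=1+\sum_\gamma w(\gamma)\prod_{j=1}^mR(V_j,c_j)^{-1}.
\end{equation}
We truncate this recursion by setting $R_0=1$ and
\begin{equation}\label{Eqn:Truncated}
R_r(V,c)=1+\sum_{|\gamma|\leq r}w(\gamma)\prod_{j=1}^mR_{r-|\gamma|}(V_j,c_j)^{-1}.
\end{equation}

\begin{lemma}\label{Lem:Truncation}
For all $r\geq0$ and $c\in V$, we have $|R_r(V,c)-1|\leq\eta$ and $|R(V,c)-R_r(V,c)|\leq\eta^{r+1}$. Moreover, $R_r(V,c)$ depends on $V$ only through $V\cap B(c,r)$. Consequently,
\begin{equation}\label{Eqn:Locality}
\bigl|\log R(V,c)-\log R(V\cap B(c,r),c)\bigr|\leq4\eta^{r+1}.
\end{equation}
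\end{lemma}

\begin{proof}
We use induction on $r$. The first bound follows from $\sum_{k\geq1}(4^\Delta\eta^2)^k\leq\eta\leq1/2$.

For the second, compare the terms of \eqref{Eqn:Recursion} and \eqref{Eqn:Truncated} with $|\gamma|=k$. If $k\leq r$, the two products differ by at most $m2^{m+1}\eta^{r-k+1}\leq4^{\Delta k}\eta^{r-k+1}$. If $k>r$, only \eqref{Eqn:Recursion} has such a term, and its product is at most $2^{\Delta k}\leq4^{\Delta k}\eta^{r-k+1}$. Hence, including the case $r=0$,
\[
|R(V,c)-R_r(V,c)|\leq\sum_{k\geq1}2^{\Delta k}\eta^{2k}4^{\Delta k}\eta^{r-k+1}=\eta^{r+1}\sum_{k\geq1}(8^\Delta\eta)^k\leq\eta^{r+1}.
\]

If $|\gamma|=k$, then $\gamma^+\subset B(c,k)$, and so $B(c_j,r-k)\subset B(c,r)$. This proves the claim about dependence on $V$. Finally, \eqref{Eqn:Locality} holds because $\log$ is $2$-Lipschitz on $[1/2,3/2]$.
\end{proof}

\section{Measures of maximal entropy}\label{Sect:Measures}

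Here we prove parts (1) and (2) of Theorem~\ref{Thm:Main}, using the standard tiling of $\Z^d$. For a finite set $V$ of cells, define the probability measure
\[
\mu_V=Z(V)^{-1}f_V\,\lambda.
\]
This is $\lambda$ conditioned on the constraints in $V$.

\subsection{Removing one cell}

The next lemma shows that removing a cell hardly changes the joint law of all distant letters. A full expansion would lose a factor $q^K$ at each observed site that it meets. To avoid this, we expand only near the removed cell, stop where the boundary is small, and sum the remaining terms back into a positive measure.

\begin{lemma}\label{Lem:Removal}
Let $\tau=\eta^{1/3}$. Suppose that $c\in V$, that $|\varphi|\leq1$, and that $\varphi$ depends only on sites outside the support of $B(c,r)$. Then
\[
|\mu_V(\varphi)-\mu_{V\setminus c}(\varphi)|\leq2\tau^{r-r_0}.
\]
\end{lemma}

\begin{proof}
Let $u(r)$ be the supremum of the left side over all such $V$, $c$ and $\varphi$. The claim is trivial for $r\leq r_0$. We argue by induction, so let $r>r_0$ and $s=\lfloor r/2\rfloor$.

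We have $f_V-f_{V\setminus c}=\sum_{c\in S\subset V}g_S$. For such a set $S$, define $S^0=\{c\}$ and $S^j=S\cap(S^{j-1})^+$. Let $j$ be the least integer with $j\geq s$ and $|S^j|\leq(1+\delta)|S^{j-1}|$. By (T1) and \eqref{Eqn:Growth}, we have $j\leq r$. Put
\[
\gamma=S^j,\qquad\gamma^\circ=S^{j-1},\qquad V_\gamma=V\setminus(\gamma^\circ)^+.
\]
The set $\gamma$ is connected and lies in $B(c,r)$. The first $j$ steps of the exploration examine only cells of $(\gamma^\circ)^+$, and $S\cap(\gamma^\circ)^+=\gamma$. It follows that $\gamma$ determines $j$ and $\gamma^\circ$, and that the sets $S$ leading to $\gamma$ are exactly the sets $\gamma\cup T$ with $T\subset V_\gamma$. Summing over $T$ gives
\[
f_V-f_{V\setminus c}=\sum_\gamma g_\gamma f_{V_\gamma},
\]
where $\gamma$ ranges over the possible outcomes of the exploration.

Let $\psi=\varphi-\mu_{V\setminus c}(\varphi)$. Then $|\psi|\leq2$ and $\lambda(\psi f_{V\setminus c})=0$, so
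\begin{equation}\label{Eqn:Difference}
\mu_V(\varphi)-\mu_{V\setminus c}(\varphi)=Z(V)^{-1}\sum_\gamma\lambda(\psi g_\gamma f_{V_\gamma}).
\end{equation}
Consider a term with $|\gamma|=k$. By \eqref{Eqn:Ratio}, we have $Z(V_\gamma)\leq2^{\Delta k}Z(V)$. There are two cases.

Suppose first that $k\leq s$. The chain $S^0\subset\dots\subset S^j$ cannot be strictly increasing, so it has stabilized and $\gamma=\gamma^\circ$. Then $g_\gamma$ and $\psi f_{V_\gamma}$ depend on disjoint sets of sites, and
\[
\lambda(\psi g_\gamma f_{V_\gamma})=w(\gamma)Z(V_\gamma)\bigl(\mu_{V_\gamma}(\varphi)-\mu_{V\setminus c}(\varphi)\bigr).
\]
We pass from $V\setminus c$ to $V_\gamma$ by removing at most $\Delta k$ cells, all in $B(c,k)$. So this term has modulus at most $\eta^{2k}Z(V_\gamma)\,\Delta k\,u(r-k)$.

Suppose next that $k>s$. Let $D$ be the union of $\widehat{V_\gamma}$ and the complement of the support of $B(c,r)$. Then $\psi f_{V_\gamma}$ depends only on $x_D$. The set $D$ misses the support of $\gamma^\circ$, and $|\gamma\setminus\gamma^\circ|\leq\delta k$. Thus $|D\cap\widehat\gamma|\leq\delta k(3n)^d$. By \eqref{Eqn:Good} and \eqref{Eqn:Constants}, we get $|\lambda(g_\gamma\mid x_D)|\leq\eta^k$. Since $f_{V_\gamma}\geq0$, the term has modulus at most $2\eta^kZ(V_\gamma)$.

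At most $2^{\Delta k}$ terms have $|\gamma|=k$. With $b=8^\Delta\eta$, equation \eqref{Eqn:Difference} now gives
\[
u(r)\leq\sum_{k=1}^sb^ku(r-k)+2\sum_{k>s}b^k\leq2\tau^{r-r_0}\sum_{k\geq1}(b/\tau^2)^k.
\]
Here we used the induction hypothesis for $k\leq s$ and the inequality $2k>r$ for $k>s$. Since $b/\tau^2=8^\Delta\tau\leq1/2$ for large $N$, the induction is complete.
\end{proof}

The support of $B(c,r)$ lies at distance less than $(3r+2)n$ from the center of $c$. Hence, if $|\varphi|\leq1$ and $\varphi$ depends only on sites at distance at least $t$ from that center, then
\begin{equation}\label{Eqn:Removal}
|\mu_V(\varphi)-\mu_{V\setminus c}(\varphi)|\leq2\tau^{t/(3n)-r_0-2}.
\end{equation}
When $\varphi$ depends on finitely many sites, these bounds are summable over all cells $c$. So the weak limit
\[
\mu=\lim_V\mu_V
\]
exists along the directed family of finite sets of cells. It is supported on $X$ and invariant under $n\Z^d$.

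\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(1)]
Let $\nu$ be a measure of maximal entropy, and let $\varphi$ be the indicator function of a cylinder set on $F_\ell$. It suffices to prove that $\nu(\varphi)=\mu(\varphi)$. Since some such $\nu$ exists, this also shows that $\mu$ is invariant and has maximal entropy.

Fix a multiple $M$ of $n$ with $M\geq\ell+3n$, and let $k$ be a multiple of $M$. Let $V$ be the set of cells in $F_k$, and put
\[
P=F_k\cap M\Z^d,\qquad\Phi=\sum_{v\in P}\varphi\circ\sigma_v,\qquad p(z)=\mu_V\bigl((1+z)^\Phi\bigr).
\]
We claim that the polynomial $p$ has no zeros in a disc about $0$ that does not depend on $k$.

Enlarge the graph on $V$ by the vertex set $P$, joining $v\in P$ to the cells whose supports meet $v+F_\ell$. Each cell gains at most one neighbor, and each $v\in P$ has degree at most $\Delta\ell^d$. For $S\subset V$ and $T\subset P$, define
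\[
w_z(S\cup T)=z^{|T|}\lambda\Bigl(g_S\prod_{v\in T}\varphi\circ\sigma_v\Bigr).
\]
These weights are multiplicative over components, and their sum is $Z(V)p(z)$. Applying \eqref{Eqn:Good} with $D=T+F_\ell$ gives
\[
|w_z(S\cup T)|\leq\eta^{2|S|}\bigl(|z|q^{K\ell^d}\bigr)^{|T|}.
\]
By Lemma~\ref{Lem:Polymer}, we have $p(z)\neq0$ whenever $|z|\leq z_0:=4^{-1-\Delta\ell^d}q^{-K\ell^d}$. This proves the claim.

Write $p(z)=\prod_i(1-z/z_i)$, with at most $|P|$ factors, and note that $p'(0)=\mu_V(\Phi)$. Since $|\log(1-a)+a|\leq|a|^2$ for complex $|a|\leq1/2$, all real $z$ with $|z|\leq z_0/2$ satisfy
\[
\log p(z)\leq z\mu_V(\Phi)+|P|(z/z_0)^2.
\]
The marginal of $\mu_V$ on $F_{k+n-1}$ is uniform on the allowed patterns. If $a_k$ is their number, Jensen's inequality gives
\[
H(\nu|_{F_{k+n-1}})+\nu(\Phi)\log(1+z)\leq\log a_k+\log p(z).
\]

We now let $k\to\infty$ with all else fixed. The entropy on the left is at least $h(X)k^d$, whereas $k^{-d}\log a_k\to h(X)$. Also $\nu(\Phi)=|P|\nu(\varphi)$. Finally, $\mu_V(\varphi\circ\sigma_v)=\mu_{V-v}(\varphi)$ is close to $\mu(\varphi)$ when $v$ is far from the boundary of $F_k$, so $\mu_V(\Phi)/|P|\to\mu(\varphi)$. Dividing by $|P|=(k/M)^d$, we obtain
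\[
\nu(\varphi)\log(1+z)\leq z\mu(\varphi)+(z/z_0)^2.
\]
Letting $z$ tend to $0$ from each side gives $\nu(\varphi)=\mu(\varphi)$.
\end{proof}

\subsection{The Bernoulli property}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(2)]
The total variation norm is the supremum of the norms of the finite marginals, so we may assume that $E'$ is finite. Let $U$ be the set of sites within distance $t/2$ of $E$, and let $\Sigma$ be the set of cells whose supports meet both $U$ and its complement. The centers of these cells are within distance $t/2+2n$ of $E$, so $|\Sigma|\leq|E|(t/n+5)^d$. They are also at distance at least $t/2-2n$ from $E\cup E'$.

Remove the cells of $\Sigma$ one at a time. By \eqref{Eqn:Removal}, the marginals of $\mu_V$ and $\mu_{V\setminus\Sigma}$ on $E\cup E'$ differ in norm by at most $2|\Sigma|\tau^{t/(6n)-r_0-3}$. Under $\mu_{V\setminus\Sigma}$, the letters in $U$ are independent of those outside $U$. Using the triangle inequality and passing to the limit in $V$, we find that
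\[
\bigl\|\mu|_{E\cup E'}-\mu|_E\times\mu|_{E'}\bigr\|\leq6|E|(t/n+5)^d\,\tau^{t/(6n)-r_0-3}.
\]
If $L\geq12(r_0+3)$, $\rho<\kappa/36$ and $N$ is large, then this is at most $|E|N^{-\rho t/n}$ for all $t\geq Ln$. This estimate shows that $\mu$ is quite weak Bernoulli, and hence isomorphic to a Bernoulli shift.
\end{proof}

\section{Periodic points and entropy}\label{Sect:Entropy}

In this section we evaluate $\log Z(V)$ by adding one cell at a time and applying Lemma~\ref{Lem:Truncation} at each step.

\subsection{Periodic points}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(3)]
Take $L\geq6r_0+3$ and a $\Lambda$-invariant tiling of $\Z^d$. Let $r$ be the largest integer with $(6r+3)n\leq\short$, so that $r+1\geq\short/(12n)$. Let $O_1,\dots,O_m$ be the $\Lambda$-orbits of cells; then $m\leq\vol(\Lambda)$. Choose $c_i\in O_i$ and put
\[
t_i=\log R\bigl(B(c_i,r)\cap(O_1\cup\dots\cup O_i),\,c_i\bigr).
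\]

On $\Gamma=\Z^d/\Lambda$, add the images of $c_1,\dots,c_m$ in order. By (T2) and \eqref{Eqn:Locality}, the $i$th step changes $\log Z$ by $t_i$, up to an error of $4\eta^{r+1}$. So \eqref{Eqn:Fix} gives
\[
\Bigl|\log|\Fix_\Lambda(X)|-\vol(\Lambda)\log(\alpha q)-\sum_it_i\Bigr|\leq4m\eta^{r+1}.
\]

On $\Z^d$, add the cells that meet $F_k$, beginning with those in $O_1$, then those in $O_2$, and so on. As $k\to\infty$, each orbit contributes $k^d/\vol(\Lambda)+o(k^d)$ cells. By (T2), the ball $B(c,r)$ contains no other cell in the orbit of $c$. Thus, apart from $o(k^d)$ cells near the boundary, adding a cell of $O_i$ changes $\log Z$ by $t_i$, up to an error of $4\eta^{r+1}$. The remaining steps are bounded by \eqref{Eqn:Ratio}. So \eqref{Eqn:Entropy} gives
\[
\Bigl|\vol(\Lambda)\bigl(h(X)-\log(\alpha q)\bigr)-\sum_it_i\Bigr|\leq4m\eta^{r+1}.
\]
Subtracting, we obtain
\[
\bigl|\log|\Fix_\Lambda(X)|-h(X)\vol(\Lambda)\bigr|\leq8\vol(\Lambda)\eta^{\short/(12n)}.
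\]
This is the required estimate when $\rho<\kappa/12$ and $N$ is large.

The uniform measure $\nu_\Lambda$ on $\Fix_\Lambda(X)$ is invariant. If $\short\geq k$, the translates of $F_k$ cover each site of $\Gamma$ exactly $k^d$ times, and Shearer's inequality gives
\[
k^{-d}H(\nu_\Lambda|_{F_k})\geq\vol(\Lambda)^{-1}\log|\Fix_\Lambda(X)|.
\]
The right side tends to $h(X)$ as $\short\to\infty$. Hence every weak limit point of the measures $\nu_\Lambda$ has maximal entropy, and so equals $\mu$.
\end{proof}

\subsection{Computing the entropy}

Order the standard tiling lexicographically by centers, and let $c=F_n$. Define
\[
R_r^*=R_r\bigl(\{c'\in B(c,r):c'\leq c\},\,c\bigr).
\]
Add the cells of a large cube in increasing order. At each step away from the boundary, the truncated ratio is $R_r^*$, by translation invariance. Thus Lemma~\ref{Lem:Truncation} and \eqref{Eqn:Entropy} give
\begin{equation}\label{Eqn:Formula}
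\bigl|h(X)-\log(\alpha q)-n^{-d}\log R_r^*\bigr|\leq2\eta^{r+1}\qquad(r\geq0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(4)]
The first assertion is \eqref{Eqn:Formula} with $r=0$.

For the algorithm, suppose first that $\alpha N^2$ is an integer. By \eqref{Eqn:Formula}, it suffices to compute $R_r^*$ for an $r$ with $\eta^{r+1}\leq\epsilon/4$, and then to approximate two logarithms. We may choose this $r$ so that $N^r\leq(N/\epsilon)^{O(1)}$.

In \eqref{Eqn:Truncated}, an evaluation at level $r$ calls for at most $\Delta k2^{\Delta k}$ evaluations at level $r-k$. Unfolding the recursion therefore expresses $R_r^*$ by an arithmetic formula of size $e^{O(r)}$ in the weights $w(\gamma)$ with $|\gamma|\leq r$. Each weight is an average of explicit rational numbers over at most $N^{3^dr}$ patterns. The formula can thus be evaluated exactly in time $(N/\epsilon)^{O(1)}$.

For general $\alpha$, run this algorithm with $\alpha'=\lceil\alpha N^2\rceil/N^2\in[\alpha,1]$. It is correct whenever $\F$ is good for $\alpha'$. The measures $\PP$ and $\mathbb{P}_{n,\alpha'}$ can be coupled so that the two forbidden sets differ with probability at most $N(\alpha'-\alpha)\leq1/N$. By Theorem~\ref{Thm:Good}, the set $\F$ is good for both $\alpha$ and $\alpha'$ with probability at least $1-2\eta-1/N$.

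Taking $\rho$ small and $L$ and $N_0$ large completes the proof of all parts of Theorem~\ref{Thm:Main}.
\end{proof}

\subsection{Fluctuations of the entropy}

Now fix $d\geq2$, $q$ and $\alpha\in(1/q,1)$, choose $\theta$ with $\alpha=q^{-\theta}$, and let $n\to\infty$. The set $\F$ is random again. We write $\oP(N^{-1/2})$ for a random variable whose product with $N^{1/2}$ tends to zero in probability. Let
\[
\zeta=\lambda(f_0)-1=\frac{N-|\F|}{\alpha N}-1.
\]
The variable $N-|\F|$ is binomial, so $N^{1/2}\zeta$ converges in distribution to the normal law in Theorem~\ref{Thm:CLT}.

\begin{lemma}\label{Lem:Linear}
If $U=U(n)\subset\Z^d$ satisfies $|U|=O(n^d)$, then $\lambda(f_U)=1+|U|\zeta+\oP(N^{-1/2})$.
\end{lemma}

\begin{proof}
Define
\[
G_U=f_U-1-\sum_{v\in U}(f_v-1)=\sum_{T\subset U,\ |T|\geq2}\ \prod_{v\in T}(f_v-1).
\]
Take a translate $U'$ of $U$ with $U'+F_n$ disjoint from $U+F_n$, and count repeats in $W=U\cup U'$. We have
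\[
\EE\bigl[\lambda(G_U)^2\bigr]=\int\EE[G_U(x)G_{U'}(x)]\,d\lambda(x).
\]
By the second formula for $G_U$, the product $G_UG_{U'}$ is a sum of products of at least four factors $f_v-1$ at distinct sites. If $\rep(x)\leq1$, each of these products has an independent factor of mean zero, so the integrand vanishes. By the first formula and \eqref{Eqn:Moment}, the integrand is always at most $(|W|+2)^2\alpha^{-\rep(x)}$.

If $\rep(x)\geq2$, then $e(x)\geq n^{d-1}$, since two distinct cubes of side $n$ cover at least $n^d+n^{d-1}$ sites. Lemma~\ref{Lem:Repeats} and the bound $\rep\leq e+1$ now give
\[
\EE\bigl[\lambda(G_U)^2\bigr]\leq\frac{(|W|+2)^6}{\alpha N}\sum_{j\geq n^{d-1}}\Bigl(\frac{|W|^{4/n}}{\alpha q}\Bigr)^j.
\]
This is $o(1/N)$, because $|W|=O(n^d)$, $\alpha q>1$ and $d\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:CLT}]
We may restrict to the event that $\F$ is good, whose probability tends to one. Fix $r\geq1$ with $\kappa(r+1)>1/2$, so that the error in \eqref{Eqn:Formula} is $o(N^{-1/2})$.

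The sum \eqref{Eqn:Truncated} defining $R_r^*$ has boundedly many terms. For each of them,
\[
w(\gamma)=\sum_{T\subset\gamma}(-1)^{|\gamma\setminus T|}Z(T),
\]
and Lemma~\ref{Lem:Linear} gives $Z(T)=1+|T|n^d\zeta+\oP(N^{-1/2})$. Hence $w(\{c\})=n^d\zeta+\oP(N^{-1/2})$, while $w(\gamma)=\oP(N^{-1/2})$ when $|\gamma|\geq2$. The products in \eqref{Eqn:Truncated} are $1+O(\eta)$ by Lemma~\ref{Lem:Truncation}, and $n^d\eta\to0$. Therefore $R_r^*=1+n^d\zeta+\oP(N^{-1/2})$. By \eqref{Eqn:Formula},
\[
h(X)=\log(\alpha q)+\zeta+\oP(N^{-1/2}),
\]
which proves the theorem.
\end{proof}

\section{Factors}\label{Sect:Factors}

We deduce Theorem~\ref{Thm:Factors} from the count of periodic points. The factor map is supplied by the following criterion, which is extracted in \cite[Section 4]{MP2} from the construction in \cite{BMP}. We state the case in which each marker class is a single pattern.

\begin{theorem}[\cite{BMP,MP2}]\label{Thm:Criterion}
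Let $Y\subset\A_Y^{\Z^d}$ have a fixed point and the $g$-extension property with respect to forbidden patterns of diameter at most $g$. An SFT $X$ factors onto $Y$ if there are integers $k,m$ and a set $\mathcal{S}$ of patterns on $F_k$ such that:
\begin{enumerate}
\item[(i)] $|\mathcal{S}|>|\mathcal{L}_{F_{k-m-g}}(Y)|\cdot|\A_Y|^b$, where
\[
b=d\bigl((k+m+(2d+3)g)^d-(k+m-(2d-1)g)^d\bigr);
\]
\item[(ii)] every assignment of elements of $\mathcal{S}$ to the cubes $(k-m)v+F_k$, $v\in\Z^d$, is realized by a point of $X$;
\item[(iii)] if elements of $\mathcal{S}$ occur at distinct positions $v,v'$ in a point of $X$, then either $v'-v\in(k-m)\{-1,0,1\}^d$ or $\|v'-v\|_\infty>k-m+(2d+3)g$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:Factors}]
Write $h=h(X)$, which is positive. Fix a small $\beta\in(0,1/4)$ with $h-d\beta\log q>h(Y)$. For a large integer $p$, put
\[
\ell=\lfloor\beta p\rfloor,\qquad m=\ell+(2d+3)g,\qquad k=p+m.
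\]
All asymptotics in this proof refer to $p\to\infty$. By hypothesis, $|\Fix_{p\Z^d}(X)|=\exp(hp^d+o(p^d))$.

Call a point of $\Fix_{p\Z^d}(X)$ \textbf{repetitive} if it has equal $F_\ell$-patterns at two positions that are distinct modulo $p$. After a shift, such a point $x$ satisfies $x|_{F_\ell}=x|_{v+F_\ell}$ for some $v$ with $0<\|v\|_\infty\leq p/2$. For $a\in F_\ell$, the letter $x(a)$ equals the letter at the first of the sites $a+v,a+2v,\dots$ that lies outside $F_\ell$. That site belongs to $v+F_\ell$, and so it lies outside $F_\ell+p\Z^d$. Thus $x$ is determined by $v$ and $x|_{F_p\setminus F_\ell}$.

The set $F_p\setminus F_\ell$ is a disjoint union of $2^d-1$ boxes whose sides tend to infinity. So the number of repetitive points is at most
\[
p^{2d}\,|\mathcal{L}_{F_p\setminus F_\ell}(X)|\leq\exp\bigl(h(1-\beta^d)p^d+o(p^d)\bigr).
\]
Hence most points of $\Fix_{p\Z^d}(X)$ are not repetitive.

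Let the \textbf{frame} be the set of sites having some coordinate in $\{0,\dots,m-1\}$ modulo $p$. It meets $F_p$ in at most $dmp^{d-1}$ sites. Choose a largest family of nonrepetitive points that agree on the frame, and let $\mathcal{S}$ consist of their restrictions to $F_k$. Then
\[
\log|\mathcal{S}|\geq(h-d\beta\log q)p^d-o(p^d).
\]
The logarithm of the right side of (i) is $h(Y)p^d+o(p^d)$, so (i) holds for large $p$.

Distinct cubes $pv+F_k$ overlap only in the frame. Once $m\geq n$, every translate of $F_n$ lies in one of these cubes. This proves (ii).

For (iii), suppose that elements of $\mathcal{S}$ occur in $x$ at $0$ and at $v$, where $0<\|v\|_\infty\leq k-m+(2d+3)g=k-\ell$. Put $a_i=0$ if $v_i\geq0$ and $a_i=k-\ell$ otherwise. The cube $a+F_\ell$ lies in the frame, so $x|_{a+F_\ell}=x|_{v+a+F_\ell}$. Both cubes lie in $F_k$, and $x|_{F_k}$ comes from a nonrepetitive point. Therefore $v\in p\Z^d$. Since $\|v\|_\infty<2p$, this proves (iii), and Theorem~\ref{Thm:Criterion} applies.
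\end{proof}

\section{Discussion}

We close with some limits of these results and the questions they raise.

Theorem~\ref{Thm:Main} cannot be explained by strong irreducibility. Fix $\alpha\in(1/q,1)$ and a letter $0$. With probability $\alpha(1-\alpha)^{q-1}$, the pattern $0^{F_n}$ is allowed, while the $q-1$ patterns that differ from it only at the largest site of $F_n$ are forbidden. Then $X$ contains the point $0^{\Z^d}$. It contains no other point with finitely many nonzero letters, as one sees by looking at the least nonzero site. So, with probability bounded away from zero, $X$ is not strongly irreducible.

The support of $\mu$ is topologically mixing, and every subsystem of full entropy contains it. It is therefore a natural analogue of the large irreducible component found in \cite{McGoff}. Our argument does not determine how much entropy can be carried outside it.

\begin{question}
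Let $\alpha|\A|>1$. Is it true with limiting probability one that every ergodic measure of positive entropy on $X$ is carried by the support of $\mu$? Is that support an SFT?
\end{question}

The isomorphism in Theorem~\ref{Thm:Main}(2) comes from Ornstein theory and has no evident continuity properties.

\begin{question}
Is $\mu$ a finitary factor of an i.i.d.\ process with limiting probability one?
\end{question}

Finally, the exponent in Lemma~\ref{Lem:Second} vanishes when $\alpha|\A|=1$, and our method gives no information there.

\begin{question}
At $\alpha=|\A|^{-1}$, what is the limiting probability that a random $\Z^d$ SFT has a unique measure of maximal entropy?
\end{question}

\end{document}
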